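\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\Re}{\mathop{\mathrm{Re}}}
\renewcommand{\Im}{\mathop{\mathrm{Im}}}
\newcommand{\ord}{\mathop{\mathrm{ord}}}
\newcommand{\dist}{\mathop{\mathrm{dist}}}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\les}{\lesssim}
\newcommand{\loc}{_{\mathrm{loc}}}
\newcommand{\Pc}{\mathbf{P}_{\mathrm c}}
\newcommand{\Pd}{\mathbf{P}_{\mathrm d}}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}\newcommand{\cN}{\mathcal N}
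\newcommand{\cR}{\mathcal R}\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\la}{\lambda}\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}\newcommand{\wt}{\widetilde}
\newcommand{\myproof}{\noindent\textsc{Proof:}\ }
\newcommand{\myendproof}{\hspace*{\fill}{\bf\small Q.E.D.}\par\medskip}

\begin{document}

\title{Selection of the Ground State for Nonlinear Schr\"odinger Equations
with Many Bound States}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study small solutions of the cubic Schr\"odinger equation in $\R^3$ with a
potential that has finitely many bound states. Under no-resonance and Fermi
golden rule conditions, but with no restriction on the position of the
eigenvalues, we prove that localized data of size $n$ whose ground state
component is at least $Cn^3$ relax to a nonlinear ground state. The power $3$
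cannot be increased in general. We bound the rate of relaxation from above and
below. When the two lowest eigenvalues satisfy $e_0<2e_1$, we also prove that
the ground state is selected by an open and dense set of small data.
\end{abstract}

\section{Introduction}

We study the equation
\begin{equation}\label{Sch}
i\partial_t\psi=H_0\psi+\la|\psi|^2\psi,\qquad H_0=-\Delta+V,\qquad
\psi(0)=\psi_0,
\end{equation}
on $\R^3$, with $\la=\pm1$ and a real decaying potential $V$. The flow conserves
the $L^2$-norm and the Hamiltonian
\[
\cH[\psi]=\int\tfrac12|\nabla\psi|^2+\tfrac12V|\psi|^2+\tfrac14\la|\psi|^4\,dx .
\]
Small data in $H^1$ therefore give global solutions with
$\sup_t\norm{\psi(t)}_{H^1}\les\norm{\psi_0}_{H^1}$. Let $e_0<\dots<e_N<0$ be
the eigenvalues of $H_0$, with real normalized eigenfunctions $\phi_k$. From each
of them bifurcates a family of real {\it nonlinear bound states},
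\[
H_0Q+\la Q^3=EQ,\qquad Q=Q_{k,\rho}=\rho\phi_k+O(\rho^3),\qquad
(\phi_k,Q)=\rho,\qquad E=e_k+O(\rho^2).
\]
For $\rho>0$ they are called {\it ground states} if $k=0$ and {\it excited
states} if $k\ge1$. We say that $\psi$ {\it converges to} $Q$ if
$\inf_\theta\norm{\psi(t)-e^{i\theta}Q}_{L^4}\to0$ as $t\to\infty$. The problem
is to decide from the data which $Q$ is reached, and how fast.

For two bound states with $e_0<2e_1$, this problem was treated by Tsai and Yau
\cite{TY,TY2,TY3,TY4} and by Soffer and Weinstein \cite{SW3}. The limit is zero,
an excited state or a ground state, and the last is the generic outcome.

For more bound states, Tsai \cite{T} proved the following, again for $e_0<2e_1$.
If $\psi_0$ has size $n$ in $H^1\cap L^1$, if its dispersive part has size at most
$n/2$, and if $|(\phi_0,\psi_0)|\ge n^{3-\epsilon}$, then $\psi$ converges to a
ground state at the rate $t^{-1/2}$. Nakanishi, Phan and Tsai \cite{NPT} added the
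data near the first excited state, assuming $e_0<2e_1<4e_2$.

Cuccagna and Maeda \cite{CM1,CM2,CM3} removed the restriction on the position of
the eigenvalues. They proved that every small $H^1$ solution is asymptotically a
bound state, possibly zero, plus a free wave, and that the excited states are
orbitally unstable. Their theorem does not identify the limit and gives no rate.
Rates for resonances of higher order were found by Gang and Sigal \cite{GS} for
data near a ground state with one internal mode, and by Lei, Liu and Yang
\cite{LLY} for Klein--Gordon equations.

In this paper we give a criterion for selection of the ground state, with rates,
in the generality of \cite{CM2,CM3}. We also show that for $e_0<2e_1$ this
selection is generic for any number of bound states.

To state the assumptions we use the resonant indices of \cite{CM2}. An {\it index}
is a vector $m=(m_0,m')\in\mathbb Z^{N+1}$ with $\sum m_j=1$. The coordinate
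vectors $\delta_0,\dots,\delta_N$ are indices. Put
\[
\om_m=m\cdot e=\sum m_je_j,\qquad |m|=(|m_0|,\dots,|m_N|),\qquad
\norm m=\sum|m_j| .
\]
An index is {\it resonant} if $\om_m>0$. A resonant index $m$ is {\it minimal} if
no resonant $l$ has $|l|\le|m|$ componentwise and $|l|\ne|m|$. There are finitely
many minimal indices. Starting from $u_{\delta_j}=\phi_j$, define recursively
\begin{equation}\label{Gm}
G_m=\la\sum_{\substack{l_1-l_2+l_3=m\\ |l_1|+|l_2|+|l_3|=|m|}}
u_{l_1}u_{l_2}u_{l_3},\qquad u_l=-(H_0-\om_l)^{-1}G_l\quad(\om_l<0,\ \norm l\ge3).
\end{equation}
For minimal $m$ only non-resonant $l$ occur. Let $\Pc$ be the projection onto the
continuous subspace of $H_0$, let $R(\om)=(H_0-\om-i0)^{-1}\Pc$, and put
\[
\gamma_m=\Im\,(G_m,R(\om_m)G_m)\ge0 .
\]
We treat two cases together. In {\it Case G} (general), the eigenvalues are in any
position and $\cM$ is the set of all minimal resonant indices. In {\it Case C}
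(cubic), $e_0<2e_1$ and $\cM$ is the set of resonant indices with $\norm m=3$.

\medskip
\noindent{\bf Assumption A0}: The point spectrum of $H_0$ consists of $N+1\ge2$
simple negative eigenvalues.

\noindent{\bf Assumption A1}: $V$ is bounded and tends to zero at infinity. For
some fixed $\sigma>3$, with $\norm u_{L^2_{\pm\sigma}}=\norm{(1+|x|)^{\pm\sigma}u}_{L^2}$,
\begin{align}
\norm{e^{-itH_0}\Pc u}_{L^\infty}&\le C|t|^{-3/2}\norm u_{L^1},\label{disp}\\
\norm{e^{-itH_0}R(\om_m)u}_{L^2_{-\sigma}}&\le C(1+t)^{-3/2}\norm u_{L^2_\sigma}
\qquad(t\ge0,\ m\in\cM).\label{sing}
\end{align}

\noindent{\bf Assumption A2}: Resonance condition. In Case G, $\gamma_m>0$ for all
$m\in\cM$. In Case C, $\gamma_m>0$ for $m=2\delta_k-\delta_0$, $k=1,\dots,N$.

\noindent{\bf Assumption A3}: No-resonance condition. In Case G, the $e_j$ are
linearly independent over $\mathbb Q$. In Case C, $\om_m\ne0$ when $\norm m=3$,
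and $\mu\cdot e\ne0$ for all $\mu\in\mathbb Z^{N+1}$ with $\sum\mu_j=0$ and
$0<\norm\mu\le6$.

\medskip
Assumption A1 holds for large $\sigma$ if $V$ is a Schwartz function and $0$ is
neither an eigenvalue nor a resonance; see \cite{JSS,Y} and \cite[Lemma 2.2]{NPT}.
The hypotheses of Case G are those of \cite{CM2,CM3}. The hypotheses of Case C are
those of \cite{T}. There A1 appears as Lemma 2.3, and $\om_m\ne0$ is used tacitly
in that lemma.

Denote
\[
Y=H^1\cap L^1,\qquad X=L^4+L^\infty\subset L^2\loc\equiv L^2_{-\sigma},\qquad
x_k=(\phi_k,\psi_0),\qquad x=(x_0,x').
\]
For $k\ge1$ let $p_k$ be the least integer with $e_k+p_k(e_k-e_0)>0$. Put $p=p_1$
and $q=p_N$. Then $1\le q\le p$, and $p=q=1$ when $e_0<2e_1$.

\begin{theorem}\label{th:1}
Assume A0--A3, in either case. There are constants $n_0,C_0,C>0$ such that the
following holds. Suppose
\begin{equation}\label{thr}
\norm{\psi_0}_Y\le n\le n_0,\qquad |x_0|\ge C_0n^3 .
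\end{equation}
Then there are a ground state $Q=Q_{0,\rho}$, with frequency $E_\infty$ and
$C^{-1}|x|^2-Cn^3\le\rho^2\le Cn^2$, and a real function
$\Theta(t)=-E_\infty t+O\bigl(\int_1^ts^{-1/p}ds\bigr)$, $t\to\infty$, such that
\begin{equation}\label{upper}
\norm{\psi(t)-e^{i\Theta(t)}Q}_{X}\le C_2(1+t)^{-1/(2p)}\qquad(t\ge0).
\end{equation}
If also $|x'|\ge C_0n^3$, then
\begin{equation}\label{lower}
\inf_\theta\norm{\psi(t)-e^{i\theta}Q}_{L^2\loc}\ge C_1(1+t)^{-1/(2q)}\qquad(t\ge0).
\end{equation}
The constants $C_1,C_2>0$ depend only on $V$, $\sigma$ and $n$.

Convergence to a ground state also holds for non-localized data
$\psi_0=\psi_a+\psi_b$ with
\begin{equation}\label{thr2}
\norm{\psi_a}_Y+\norm{\psi_b}_{H^1}\le n\le n_0,\qquad
|x_0|\ge C_0\bigl(n^3+\norm{\Pc\psi_b}_{L^2}\bigr).
\end{equation}
\end{theorem}

Case C contains \cite[Theorem 1.1]{T}, and Case G removes its hypothesis
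$e_0<2e_1$. The power $3$ in \eqref{thr} is optimal whenever
$(\phi_0,\phi_k^3)\ne0$ for some $k\ge1$, because the excited states satisfy
\[
(\phi_0,Q_{k,\rho})=\la\,(e_k-e_0)^{-1}(\phi_0,\phi_k^3)\,\rho^3+O(\rho^5).
\]
The two rates agree when $p=q$, in particular for $e_0<2e_1$ and for $N=1$.

The second theorem also covers the data excluded by \eqref{thr}. Call a set
$\cA\subset H^1$ {\it thin} if there are a real two-dimensional plane
$\Pi\subset Y$ and a constant $C$ with
\begin{equation}\label{thin}
\norm{u}_{H^1}\le C\dist\nolimits_{H^1}(u,\Pi)\qquad\text{for all }u\in\cA-\cA .
\end{equation}
A thin set is thus part of a Lipschitz graph of codimension two. Let
$\cB=\{\norm{\psi_0}_{H^1}<n_0\}$, and let $\cU\subset\cB$ be the set of data
whose solution converges to a ground state.

\begin{theorem}\label{th:2}
Assume A0--A3 in Case G, and let $n_0$ be small.

(1) $\cU$ is open in $H^1$. For every $\psi_0\in\cU\cap Y$, \eqref{upper} holds
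with a constant depending on $\psi_0$.

(2) The data in $\cB\cap Y$ whose solution converges to zero, or to an excited
state $Q_{k,\rho}$ with $e_0<2e_k$, lie in a countable union of thin sets.

(3) Suppose $e_0<2e_1$. Then $(\cB\cap Y)\setminus\cU$ lies in a countable union of
thin sets. The set $\cU$ is open and dense in $\cB$, and $\cU\cap Y$ is open and
dense in $\cB\cap Y$ for the norm of $Y$.
\end{theorem}

No smallness in $L^1$ is required here. Part (3) uses the hypotheses of Case G,
which are stronger than those of \cite{T}. We do not prove that convergence to an
excited state with $2e_k<e_0$ is exceptional, although Theorem \ref{th:1} confines
such data to $|x_0|<C_0\norm{\psi_0}_Y^3$. Non-genericity of unstable states was
proved for a wave equation in \cite{JLSX}.

The proof is built on the refined profile $\Phi(z)$, $z\in\C^{N+1}$, of Cuccagna
and Maeda \cite{CM2}, with the modulation scheme of \cite{CM3}. We reparametrize
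the profile so that its symplectic form is almost invariant under separate
rotations of the $z_j$. Each mode then has an {\it action}
$J_j\approx\frac12|z_j|^2$, and
\begin{equation}\label{model}
\dot J_j=-\sum_{m\in\cM}m_j\gamma_m|z^m|^2+\cdots,\qquad
|z^m|=\prod|z_j|^{|m_j|}.
\end{equation}
Every $m\in\cM$ has $m_0\le0$, so $J_0$ is almost increasing. The main point is
that the errors in the equation for $J_0$ are small relative to $J_0$ itself as
soon as $|z_0|\gg n^3$. This gives a single estimate, valid for all time.

\medskip
{\bf Example. Two bound states, weak resonance}

Let $N=1$ in Case G. Then $\cM$ consists of $m=(-p,p+1)$, and \eqref{model} reads
\[
\dot J_0\approx p\gamma_m|z_0|^{2p}|z_1|^{2p+2},\qquad
\dot J_1\approx-(p+1)\gamma_m|z_0|^{2p}|z_1|^{2p+2}.
\]
Starting from $|z_0|\sim n^3$ and $|z_1|\sim n$, the ground state component needs a
time of order $n^{4-8p}$ to double. This is the {\it transition regime}. Once
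$z_0$ has settled, the second equation gives $|z_1|\sim t^{-1/(2p)}$. This is the
{\it stabilization regime}. For large $p$ the transition is much longer than in
\cite{T}, so the errors must be controlled by time-integrable quantities.

\section{Preliminaries}

We write $(u,v)=\int\bar uv\,dx$, $\ip{u,v}=\Re(u,v)$ and $\Pd=1-\Pc$. Let
$X'=L^1\cap L^{4/3}$, whose dual is $X$, and let $\Sigma$ be the space of functions
with two derivatives in $L^2_\sigma$. Note that $\Sigma\subset Y\cap L^\infty$ and
$L^2_\sigma\subset X'$. Implicit constants, and a small constant $\gamma>0$ which
may change from line to line, depend only on $V$ and $\sigma$ unless stated
otherwise.

\subsection{Linear analysis}

Put $\kappa(t)=\min(t^{-3/4},t^{-3/2})$ and $\kappa*u(t)=\int_0^t\kappa(t-s)u(s)\,ds$.
Integrable kernels of this kind are also used in \cite{T}. For $1\le L\le\infty$ and
$0<T\le\infty$ let
\begin{equation}\label{weight}
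w(t)=\min(1+t,L)^{3/2},\qquad \norm u_w^2=\int_0^Tw\,u^2\,dt .
\end{equation}

\begin{lemma}\label{lem:lin}
(1) $\norm{e^{-itH_0}\Pc u}_X$ is bounded by $C\kappa(|t|)\norm u_{X'}$ and by
$C(1+|t|)^{-3/2}\norm u_Y$. Its norm in $L^2_t$ is at most $C\norm u_{L^2}$. For
$u\in H^1$ it is at most $C\norm u_{H^1}$ and tends to zero as $t\to\infty$.

(2) $\norm{u_1u_2u_3}_{X'}\les\norm{u_1}_{H^1}\norm{u_2}_{H^1}\norm{u_3}_X$, and
$|(\varphi,u_1u_2u_3)|\les\norm\varphi_\Sigma\prod\norm{u_j}_X$.

(3) $\kappa*\kappa\les\kappa$, and $\norm{\kappa*u}_w\les\norm u_w$ uniformly in $L$
and $T$.
\end{lemma}

\myproof (1) The first bound follows from \eqref{disp} and its interpolation with
$L^2$. The second follows from the first and $H^1\subset L^4$. The $L^2_t$ bound
follows from $\kappa\in L^1$ by the $TT^*$ argument. The last claim follows by
density of $Y$ in $H^1$.

(2) Split each function measured in $X$ into its two parts and use H\"older's
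inequality, noting that $u_1u_2\in L^1\cap L^2$.

(3) The first bound is elementary. For the second, $w(t)\les w(s)$ if $s\ge t/2$ or
$t\le2$, and Young's inequality applies to this part of the integral. Since
$\int_0^tw^{-1}\les1+t/w(t)$, the remaining part contributes at most
$C(t^{-3/4}+t^{-1})\norm u_w$ to $w^{1/2}\kappa*u$ for $t\ge2$. This is square
integrable. \myendproof

By (2), $\norm u_{L^4}^2\les\norm u_{H^1}\norm u_X$. So convergence in $X$ and in
$L^4$ are equivalent on bounded subsets of $H^1$.

\subsection{Resonant monomials}

For $z=(z_0,z')\in\C^{N+1}$ put $I=(|z_0|^2,\dots,|z_N|^2)$. Let $z^m$ be the
product of the factors $z_j^{m_j}$ for $m_j\ge0$ and $\bar z_j^{|m_j|}$ for $m_j<0$.
A {\it series} is a power series in $z,\bar z$ which converges near $0$, with
coefficients in a Banach space. It is {\it real} if its coefficients are real, and
{\it covariant} if $F(e^{i\theta}z)=e^{i\theta}F(z)$.

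The monomial $z^\alpha\bar z^\beta$ has {\it harmonic} $\alpha-\beta$ and {\it
exponent} $\alpha+\beta$. In a covariant series the harmonics are indices and the
degrees are odd. For an integer vector $\nu$ define
\[
\ord\nu=\min_k\sum_{j\ne k}|\nu_j|\quad\text{in Case G},\qquad
\ord\nu=\norm{\nu'}\quad\text{in Case C}.
\]
The {\it order} of a monomial is that of its exponent. It is at least that of its
harmonic.

The set $\cG$ of {\it generators} is $\{|m|:m\in\cM\}$ in Case G. In Case C it is
the set of all $\nu\ge0$ with $\norm\nu=3$ and $\norm{\nu'}\ge2$. Let $\cI$ be the
space of series in which every monomial has exponent $\ge\nu$ for some $\nu\in\cG$.
Let $\cI_+$ be the subspace in which the monomial has, in addition, degree at least
$\norm\nu+2$. Put
\[
r(z)=\sum_{\nu\in\cG}\prod_j|z_j|^{\nu_j},\qquad
r_0(z)=\sum_{\nu\in\cG,\ \nu_0>0}\ \prod_j|z_j|^{\nu_j}.
\]
Series in $\cI$ are $O(r)$, and series in $\cI_+$ are $O(|z|^2r)$. In Case C,
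\begin{equation}\label{caseC}
r\sim|z||z'|^2,\qquad r_0\sim|z_0||z'|^2 .
\end{equation}

\begin{lemma}\label{lem:comb}
Take $K$ large enough in Case G, and $K=5$ in Case C.

(1) Every $m\in\cM$ has $m_0\le0$, and $\sum_{\cM}|m_0|\gamma_m|z^m|^2\ge\gamma r_0^2$.

(2) $\sum_{k\ge1}|z_0|^{p_k}|z_k|^{p_k+1}\les r_0\les|z_0||z|^2$, and
$r\les|z||z'|^{q+1}$.

(3) A series whose monomials have order $\ge K-1$ is $O(r)$. A covariant series
whose monomials have order $\ge K+1$ belongs to $\cI_+$ and is $O(|z|r^2)$.

(4) If $\mu\in\mathbb Z^{N+1}\setminus\{0\}$, $\sum\mu_j=0$ and $\ord\mu\le K+1$,
then $\mu\cdot e\ne0$.
\end{lemma}

\myproof (1) A resonant $m$ has a negative entry $m_j$. If $m_0>0$, then
$m-\delta_0+\delta_j$ is resonant and smaller, so $m$ is not minimal. The inequality
follows from A2 and, in Case C, from \eqref{caseC}.

(2) The index $(p_k+1)\delta_k-p_k\delta_0$ belongs to $\cM$, and all generators
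have degree at least $3$. This gives the bounds on $r_0$. Since
$\om_m=e_0+\sum_{j\ge1}m_j(e_j-e_0)$, the positive entries of $m'$ add up to at
least $q+1$ when $m$ is resonant. There is also a negative entry. This and
\eqref{caseC} give the bound on $r$.

(3) In Case C use \eqref{caseC} and the parity of the degree. In Case G, each pair
$j<k$ supports a generator, namely $|\delta_k+s(\delta_k-\delta_j)|$ with the least
$s$ that makes this index resonant. An exponent of order $\ge K-1$ has two entries
$\ge(K-1)/N$. For large $K$ it therefore dominates three times a generator.

(4) In Case G, and in Case C with $|\mu_0|\le1$, this is A3. In the remaining case
we may assume $\mu_0\ge2$. The negative entries add up to $-s$, where
$2s=\norm\mu\le\mu_0+6\le4\mu_0$. Hence
$\mu\cdot e\le\mu_0e_0+s|e_1|\le\mu_0(e_0-2e_1)<0$. \myendproof

Let $\cK$ be the finite set of indices of order at most $K$. We take $K$ so large
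that $\cM\subset\cK$.

\subsection{Nonlinear bound states and the profile}

The next lemma is the construction of \cite{CM2}, stated so that it can be used
twice.

\begin{lemma}\label{lem:hb}
Let either $A=H_0$ and $\cN(u)=\la|u|^2u$ on $\Sigma$, or
$A=\mathrm{diag}(e_0,\dots,e_N)$ on $\C^{N+1}$, with $\phi_j$ read as $\delta_j$ and
$\cN$ a real covariant series which is $O(|u|^3)$. Let $\cS$ be a finite set of
indices containing all $\delta_j$, such that $A-\om_m$ is invertible for the other
$m\in\cS$. Then there are real series $U(z)=\sum_{m\in\cS}z^mu_m(I)$ and
$\varpi(I)\in\R^{N+1}$ with
\[
u_{\delta_j}(0)=\phi_j,\qquad(\phi_j,u_{\delta_j})\equiv1,\qquad\varpi(0)=e,
\]
such that, for $v(z)=(-i\varpi_j(I)z_j)_j$, the series $AU+\cN(U)-iDU\,v$ has no
harmonic in $\cS$.
\end{lemma}

\myproof The harmonic $m$ of $\cN(U)$ is $z^m\cN_m(I,u)$, where $\cN_m$ is real and
analytic in $I$ and $u=(u_l)$. We must solve
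\begin{equation}\label{hb}
(A-m\cdot\varpi)u_m+\cN_m(I,u)=0,\qquad m\in\cS .
\end{equation}
The term $\cN_m(0,u)$ involves only those $u_l$ with $\norm l<\norm m$, and it
vanishes for $m=\delta_j$. So at $I=0$ the system is solved recursively, and its
linearization is triangular. The diagonal blocks are $A-\om_m$ and the maps
$(u,s)\mapsto(A-e_j)u-s\phi_j$ on $\phi_j^\perp\times\R$. They are invertible; for
$A=H_0$ we regard them as maps into $L^2_\sigma$, on which the resolvent at negative
energies is bounded. The analytic implicit function theorem applies. \myendproof

A {\it profile} is a real covariant series $\Phi(z)=\sum z_j\phi_j+O(|z|^3)$ with
values in $\Sigma$. It determines a symplectic form $\Omega$, a Hamiltonian vector
field $\cV$ and a residual $\cR\in L^2_\sigma$ by
\begin{equation}\label{defs}
\begin{gathered}
\Omega(\zeta_1,\zeta_2)=\ip{iD\Phi\,\zeta_1,D\Phi\,\zeta_2},\qquad
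\Omega(\cV,\cdot)=d(\cH\circ\Phi),\\
\cR=H_0\Phi+\la|\Phi|^2\Phi-iD\Phi\,\cV .
\end{gathered}
\end{equation}
Thus $\ip{\cR,D\Phi\,\zeta}=0$ for all $\zeta$. Invariance of $\cH$ under phase
rotation and under complex conjugation shows that $i\cV$ is real and covariant.

A bar over a differential form denotes its average over the rotations
$z_j\mapsto e^{i\theta_j}z_j$. For $c\in\R^{N+1}$ let $Z_c(z)=(ic_jz_j)_j$.

\begin{proposition}\label{prop:profile}
There are a profile $\Phi$ and a field $v=(-i\varpi_j(I)z_j)_j$, with $\varpi$ real
and $\varpi(0)=e$, such that
\begin{equation}\label{prof}
\cV=v+O(|z|r^2),\qquad \cR=\sum_{m\in\cM}z^m\Pc G_m+\cR_+,\quad\cR_+\in\cI_+,\qquad
\Omega=\overline\Omega+O(r).
\end{equation}
There are analytic functions $J_j(I)=\frac12|z_j|^2(1+O(|z|^2))$ such that
$J_c=\sum c_jJ_j$ satisfies $dJ_c=\overline\Omega(\cdot,Z_c)$. Finally
$\Phi(\rho\delta_k)=Q_{k,\rho}$, with frequency $\varpi_k(\rho^2\delta_k)$, for all $k$
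in Case G and for $k=0$ in Case C.
\end{proposition}

\myproof {\bf Step 1} \quad The manifold.

Apply Lemma \ref{lem:hb} with $A=H_0$ and $\cS=\{m\in\cK:\om_m<0\}$. This is allowed
by Lemma \ref{lem:comb} (4), applied to $m-\delta_j$. We obtain a profile $\Phi^0$ and
a field $v^0$. Let $\cR^0=H_0\Phi^0+\la|\Phi^0|^2\Phi^0-iD\Phi^0v^0$.

Consider a monomial of $\cR^0$ with harmonic $m$. If $m\notin\cK$, it is in $\cI_+$ by
Lemma \ref{lem:comb} (3). Otherwise $\om_m\ge0$, and then it is in $\cI_+$ unless it
equals $z^m$ with $m\in\cM$. In Case G this follows from the definition of
minimality, and in Case C from the fact that $\om_m\ge0$ forces $\norm{m'}\ge2$. At
$I=0$ the system \eqref{hb} is the recursion \eqref{Gm}. Hence
$\cR^0\in\sum_\cM z^mG_m+\cI_+$.

Write the Hamiltonian field of $\Phi^0$ as $\cV^0=v^0+\cW$. Then
$\Omega^0(\cW,\zeta)=\ip{\cR^0,D\Phi^0\zeta}$. Since
$D\Phi^0\zeta=\sum\zeta_j\phi_j+O(|z|^2)$, we get $i\cW_j\in(\phi_j,\cR^0)+\cI_+$. Thus
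$\cW\in\cI$, and the residual of $\Phi^0$ in the sense of \eqref{defs} is
\begin{equation}\label{res0}
\cR^0-iD\Phi^0\,\cW\in\sum_{\cM}z^m\Pc G_m+\cI_+ .
\end{equation}

\noindent{\bf Step 2} \quad The parametrization.

Apply Lemma \ref{lem:hb} on $\C^{N+1}$ with $\cN=i\cV^0-A$ and $\cS=\cK$. We obtain a
map $\chi(z)=z+\chi_1(z)$, $\chi_1=O(|z|^3)$, and a field $v=v^0+v_1$, such that
\begin{equation}\label{conj}
D\chi\,v-v^0\circ\chi-\cW\circ\chi\quad\text{has no harmonic in }\cK .
\end{equation}
In particular this series belongs to $\cI$.

We claim that $\chi_1,v_1\in\cI$. Suppose this is known for their terms of degree
less than $d$. Differentiation along $v$ multiplies each monomial by a function of
$I$, so it preserves $\cI$. Modulo $\cI$, the part of degree $d$ of \eqref{conj} is
therefore that of
\[
v_1+D\chi_1\,(-iAz)+iA\chi_1 .
\]
In its $j$-th component, the harmonic $\delta_j$ comes only from $v_1$. Any other
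harmonic $m\in\cK$ comes only from $\chi_1$, with the nonzero factor
$-i(\om_m-e_j)$. So the terms of degree $d$ are in $\cI$, which proves the claim.

Put $\Phi=\Phi^0\circ\chi$. Its residual is \eqref{res0} composed with $\chi$. By the
claim, this composition preserves $\cI_+$ and changes each $z^m$, $m\in\cM$, by an
element of $\cI_+$. This gives the formula for $\cR$. Moreover
$\cV=(D\chi)^{-1}\cV^0\circ\chi$. By \eqref{conj}, all monomials of $\cV-v$ have order
$\ge K+1$. Lemma \ref{lem:comb} (3) gives the formula for $\cV$.

\noindent{\bf Step 3} \quad The actions.

For differential forms, count $dz_j$ as $z_j$ and $d\bar z_j$ as $\bar z_j$ in the
harmonic, the exponent and the degree. Since $\cV$ is Hamiltonian, the Lie derivative
of $\Omega$ along $v$ is $L_v\Omega=-d\,\iota_{\cV-v}\Omega$. Its monomials have order
$\ge K+1$. Since $L_v$ commutes with averaging, the same is true of
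$L_v(\Omega-\overline\Omega)$.

Now $L_v$ maps a monomial with harmonic $\mu$ to $-i\mu\cdot e$ times itself, plus
monomials with larger exponents. Suppose that $\Omega-\overline\Omega$ contains
monomials of order $\le K$, and take one of least degree. Its harmonic is nonzero and
has sum zero. By Lemma \ref{lem:comb} (4) this monomial survives in
$L_v(\Omega-\overline\Omega)$, a contradiction. So the coefficients of
$\Omega-\overline\Omega$ have order $\ge K-1$, and they are $O(r)$.

We have $\Omega=d\vartheta$ with $\vartheta(\zeta)=\frac12\ip{i\Phi,D\Phi\,\zeta}$. Put
$J_c=\overline\vartheta(Z_c)$. Since $L_{Z_c}\overline\vartheta=0$, Cartan's formula gives
$dJ_c=\overline\Omega(\cdot,Z_c)$. The function $J_j=J_{\delta_j}$ is invariant under all
rotations, vanishes for $z_j=0$, and has quadratic part $\frac12|z_j|^2$. So it has the
stated form.

On the axes named in the proposition, $r=0$. There $\chi(z)=z$, $\cR=0$ and $\cV=v$,
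so \eqref{defs} is the equation for a bound state. \myendproof

\section{Equations and normal forms}

From now on $\norm{\psi_0}_{H^1}\le n\le n_0$.

\subsection{Equations}

By the implicit function theorem, every $\psi$ small in $L^2\loc$ can be written as
\begin{equation}\label{dec}
\psi=\Phi(z)+\eta,\qquad\ip{i\eta,D\Phi(z)\zeta}=0\quad\text{for all }\zeta\in\C^{N+1},
\end{equation}
with a unique small $z$, which is a Lipschitz function of $\psi\in L^2\loc$. Along a
solution, $z$ is $C^1$ in time and $|z|+\norm\eta_{H^1}\les n$. Put
\[
\xi=\Pc\eta,\qquad h=\norm\eta_X,\qquad b=\dot z-\cV(z),
\]
and write $r(t)$, $r_0(t)$ for $r(z(t))$, $r_0(z(t))$. By \eqref{dec},
$\norm{\Pd\eta}_X\les n^2h$. Hence $h\les\norm\xi_X$ and $|z(0)-x|\les n^3$.

Substituting \eqref{dec} into \eqref{Sch} gives
\begin{equation}\label{eta}
i\dot\eta+iD\Phi\,b=H_z\eta+\cR+\cN,
\end{equation}
where $H_z\eta=H_0\eta+\la(2|\Phi|^2\eta+\Phi^2\bar\eta)$ and
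$\cN=\la(2\Phi|\eta|^2+\bar\Phi\eta^2+|\eta|^2\eta)$. The operator $H_z$ is symmetric for
$\ip{\,,\,}$. Differentiating \eqref{dec} in $t$ and \eqref{defs} in $z$, we find
\[
\ip{i\dot\eta,D\Phi\,\zeta}=-\ip{i\eta,D^2\Phi(\dot z,\zeta)},\qquad
\ip{H_z\eta,D\Phi\,\zeta}=\ip{\eta,D\cR\,\zeta}-\ip{i\eta,D^2\Phi(\cV,\zeta)} .
\]
Pairing \eqref{eta} with $D\Phi\,\zeta$ therefore gives
\[
\Omega(b,\zeta)=\ip{\eta,D\cR\,\zeta}+\ip{i\eta,D^2\Phi(b,\zeta)}+\ip{\cN,D\Phi\,\zeta}.
\]
Since $D\cR=O(n^2)$ and $D^2\Phi=O(n)$, Lemma \ref{lem:lin} (2) yields
\begin{equation}\label{mod}
|b|\les n^2h,\qquad\Omega(b,\zeta)=\ip{\eta,D\cR\,\zeta}+O(n|\zeta|h^2).
\end{equation}
Together with \eqref{prof}, this gives for $m\in\cM$
\begin{equation}\label{zm}
\Bigl|\frac d{dt}z^m+i\om_mz^m\Bigr|\les n^2|z^m|+n^4(r+h).
\end{equation}
Because $dJ_c(v)=0$, we have $\dot J_c=\overline\Omega(b+\cV-v,Z_c)$. By \eqref{prof} and
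\eqref{mod},
\begin{equation}\label{Jraw}
\dot J_c=\ip{\eta,D\cR\,Z_c}+O\bigl(n|Z_c|(r^2+h^2)\bigr).
\end{equation}

\subsection{Decomposition of $\eta$}

Following \cite{BP,SW2,TY}, we separate the part of $\xi$ that is radiated by the
bound states, and denote the rest by
\[
\xi^{(3)}=\xi+\sum_{m\in\cM}z^mR(\om_m)G_m .
\]
Put
\begin{gather*}
f(t)=\norm{e^{-itH_0}\xi(0)}_X+(1+t)^{-3/2}r(0),\\
g=\norm{\xi^{(3)}}_{L^2\loc}+n^2(r+h),\qquad \cE=g^2+n^2(r^2+h^2).
\end{gather*}
We have $\xi(0)=\Pc\psi_0-\Pc\Phi(z(0))$, and the last term is $O(n^3)$ in $Y$. So
$\norm f_{L^2}\les n$ and $f(t)\to0$. If $\psi_0\in Y$, then
$f\les(n^3+\norm{\psi_0}_Y)(1+t)^{-3/2}$.

All estimates can be restarted at a time $T$. We denote by $f_T$ the function $f$ of
the solution $\psi(T+\cdot)$.

\begin{lemma}\label{lem:eta}
We have
\begin{equation}\label{hg}
h\les f+\kappa*(r+n^2f),\qquad g\les f+n^2(r+h)+n^2\kappa*(r+h).
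\end{equation}
For the norms \eqref{weight},
\begin{equation}\label{wE}
\norm h_w\les\norm f_w+\norm r_w,\qquad
\int_0^Tw\,\cE\,dt\les\norm f_w^2+n^2\norm r_w^2 .
\end{equation}
With $\kappa_1(t)=\min(t^{-1/4},t^{-1})$, which belongs to $L^{4/3}\cap L^2$,
\begin{equation}\label{restart}
\norm{f_T}_{L^2(0,\infty)}\les\norm f_{L^2(T,\infty)}+r(T)+\bigl(\kappa_1*(r+h)\bigr)(T).
\end{equation}
\end{lemma}

\myproof By \eqref{eta}, \eqref{prof}, \eqref{mod} and Lemma \ref{lem:lin} (2),
\begin{equation}\label{xi}
i\dot\xi=H_0\xi+\sum_{\cM}z^m\Pc G_m+\Pc\mathcal F,\qquad
\norm{\mathcal F}_{X'}\les n^2(r+h).
\end{equation}
Duhamel's formula gives $h\les f+\kappa*r+n^2\kappa*h$. Iterating this with
$\kappa*\kappa\les\kappa$ gives the bound for $h$.

Let $S_m(t)=e^{-itH_0}R(\om_m)G_m$. Then $i\dot S_m=\om_mS_m+e^{-itH_0}\Pc G_m$. An
integration by parts shows
\begin{multline*}
-i\int_0^te^{-i(t-s)H_0}z^m(s)\Pc G_m\,ds=-z^m(t)S_m(0)+z^m(0)S_m(t)\\
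+\int_0^t\Bigl(\frac d{ds}z^m+i\om_mz^m\Bigr)S_m(t-s)\,ds .
\end{multline*}
The bound for $g$ now follows from \eqref{sing}, \eqref{zm} and \eqref{xi}. Lemma
\ref{lem:lin} (3) then gives \eqref{wE}.

Finally, by \eqref{xi},
\[
\norm{e^{-isH_0}\xi(T)}_X\les f(T+s)+\int_0^T\kappa(T+s-\tau)(r+h)(\tau)\,d\tau .
\]
Since $\norm\kappa_{L^2(t,\infty)}\les\kappa_1(t)$, Minkowski's inequality gives
\eqref{restart}. \myendproof

\subsection{Normal forms for the actions}

\begin{lemma}[Normal form]\label{lem:nf}
Fix $c\in\R^{N+1}$. Let $r_c=r_0$ if $c=\delta_0$, and $r_c=r$ otherwise. There is a
function $\wt J_c(z)=J_c+O(r_cr)$ such that
\begin{equation}\label{nf}
\frac d{dt}\wt J_c=-\sum_{m\in\cM}(c\cdot m)\gamma_m|z^m|^2
+O\Bigl(r_c\,g+(n|Z_c|+n^4)(r^2+h^2)\Bigr).
\end{equation}
In particular the error is $O(r\sqrt\cE+\cE)$.
\end{lemma}

\myproof Differentiation along $Z_c$ multiplies a monomial with harmonic $m$ by
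$i\,c\cdot m$. We claim that
\[
\norm{D\cR_+Z_c}_{L^2_\sigma}\les n^2r_c+n|Z_c|r .
\]
For $c\ne\delta_0$ this is clear. For $c=\delta_0$ only monomials containing $z_0$ or
$\bar z_0$ contribute. Such a monomial is the product of one whose exponent is a
generator and one of degree at least two. If the first factor contains the variable
$z_0$, the product is $O(n^2r_0)$. Otherwise it is $O(n|z_0|r)$. This proves the claim.

Note that $|z^m|\le r_c$ whenever $m\in\cM$ and $c\cdot m\ne0$. Up to errors allowed in
\eqref{nf}, the identity \eqref{Jraw} therefore becomes
\[
\dot J_c=\sum_m(c\cdot m)\ip{\xi,iz^mG_m}
=-\sum_{l,m\in\cM}(c\cdot m)\ip{z^lR(\om_l)G_l,\,iz^mG_m}.
\]
The terms with $l=m$ give the sum in \eqref{nf}. Each other term has the form
$(c\cdot m)\Re(C_{lm}z^m\overline{z^l})$, and $\om_l\ne\om_m$ by A3. By \eqref{zm}, if
$c\cdot m\ne0$,
\[
\frac d{dt}\bigl(z^m\overline{z^l}\bigr)=-i(\om_m-\om_l)z^m\overline{z^l}
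+O\bigl(n^2r_c(r+h)+n^4r(r+h)\bigr).
\]
So these terms are time derivatives of functions of size $r_cr$, up to allowed errors.
We subtract these functions from $J_c$. \myendproof

In Case G, if $c\cdot m>0$ for all $m\in\cM$, then A2 and \eqref{nf} give
\begin{equation}\label{mono}
\frac d{dt}\wt J_c\le-\gamma r^2+C\cE .
\end{equation}
Integrating and using \eqref{wE} with $L=1$, we obtain for $t\ge T$
\begin{equation}\label{mono2}
\wt J_c(t)+\gamma\int_T^tr^2\le\wt J_c(T)+C\norm{f_T}_{L^2}^2 .
\end{equation}
The following consequence is a local form of the theorem of \cite{CM1,CM2,CM3}.

\begin{lemma}\label{lem:conv}
If $r\in L^2(0,\infty)$, then $r$ and $h$ tend to zero and each $|z_j|$ has a limit. In
Case G we always have $\norm r_{L^2}\les n$, and $\psi$ converges to zero or to some
$Q_{k,\rho}$.
\end{lemma}

\myproof Since $\dot z$ is bounded, $r\to0$. Then $h\to0$ by \eqref{hg}. By \eqref{wE}
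and \eqref{nf}, each $\wt J_j$ has an integrable derivative. So the $J_j$ converge, and
hence so do the $|z_j|$.

In Case G, \eqref{mono2} with $c=(1,\dots,1)$ gives $\norm r_{L^2}\les n$. Each pair of
modes supports a generator, so at most one of the limits is nonzero. \myendproof

\section{Stabilization regime}

In this section $c_j=e_j-e_0$ and $F=\wt J_c$. By Lemma \ref{lem:comb} (2),
$F\sim J_c\sim|z'|^2$. Also $c\cdot m=\om_m-e_0>0$ for $m\in\cM$. Thus \eqref{mono} and
\eqref{mono2} hold for $F$ in Case G. They also hold in Case C on any time interval on
which $|z'|\le|z_0|$, because there $r\les r_0$ and Lemma \ref{lem:comb} (1) applies.

\begin{proposition}\label{prop:up}
Let $\psi_0\in Y$. Suppose that for $t\ge T_0$ we have $|z_0|\ge\alpha>0$ and, in Case
C, $|z'|\le|z_0|$. Then $|z_0|\to\rho\ge\alpha$, and \eqref{upper} holds with
$Q=Q_{0,\rho}$ and with $\Theta$ as in Theorem \ref{th:1}. The constants depend only on
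$V$, $\sigma$, $\alpha$, $T_0$ and a bound for $\norm{\psi_0}_Y$.
\end{proposition}

\myproof Let $C_*$ denote constants with this dependence. Take $w=(1+t)^{3/2}$, so that
$\norm f_w\le C_*$. By Lemma \ref{lem:comb} (2), $F^{p+1}\le C_*r^2$ for $t\ge T_0$.
Young's inequality then gives
\[
\dot wF\le\tfrac12\gamma\,w\,r^2+C_*w\,(1+t)^{-1-1/p}.
\]
Multiply \eqref{mono} by $w$, integrate over $[T_0,T]$, and use \eqref{wE}. The term
$Cn^2\norm r_w^2$ can be absorbed, because $C$ and $\gamma$ do not depend on $\alpha$. We
obtain
\[
w(T)F(T)+\int_0^Tw\,(r^2+\cE)\,dt\le C_*(1+T)^{3/2-1/p}.
\]
Summing over dyadic intervals, we find
\[
|z'(t)|^2+\int_t^\infty(r^2+\cE)\le C_*(1+t)^{-1/p}.
\]
Since $r\les|z'|^2$, \eqref{hg} gives $h\le C_*(1+t)^{-1/p}$. By \eqref{nf}, $\wt J_0$
converges at the rate $t^{-1/p}$, and hence $|z_0|^2=\rho^2+O(t^{-1/p})$.

Let $\Theta=\arg z_0$ for $t\ge T_0$. By \eqref{prof} and \eqref{mod},
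\[
\dot\Theta=-\varpi_0(I)+O\bigl((h+r^2)/\alpha\bigr)=-E_\infty+O(t^{-1/p}).
\]
Finally
$\norm{\psi-e^{i\Theta}Q_{0,\rho}}_X\les h+|z'|+\bigl||z_0|-\rho\bigr|$, which gives
\eqref{upper}. \myendproof

\begin{proposition}\label{prop:low}
Suppose $\norm{\psi_0}_Y\le n$, $\norm r_{L^2}\le n^{1/2}$ and $|x'|\ge C_0n^3$ with $C_0$
large. Then $|z'(t)|\ge\gamma\,(n^{-6q}+t)^{-1/(2q)}$ for all $t\ge0$.
\end{proposition}

\myproof Let $y=J_c^{1/2}\sim|z'|$, $u=y^{-2q}$, $y_0=y(0)$ and $t_0=u(0)$. Then
$y_0\ge\gamma C_0n^3$. We have $r\les ny^{q+1}$ and $|Z_c|\les y$. By \eqref{Jraw} and
\eqref{hg},
\begin{equation}\label{ydot}
|\dot y|\les ny^qh+nh^2+ny^{2q+2},\qquad h\les n(1+t)^{-3/2}+\kappa*r .
\end{equation}

\noindent{\bf Step 1} \quad Initial layer.

As long as $y\le2y_0$, we have $h\les n(1+t)^{-3/2}+ny_0^{q+1}$. Within $[0,t_0]$ the
variation of $y$ is then at most $C(n^2y_0+n^3)\ll y_0$. By continuity,
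$|u-t_0|\le t_0/10$ on $[0,t_0]$. Since $t_0^{-3/2}=y_0^{3q}$, we also get $h<y^{q+1}$ at
$t=t_0$.

\noindent{\bf Step 2} \quad Later times.

Suppose $h\le y^{q+1}$ on $[t_0,t]$. By \eqref{ydot}, $|\dot u|\le Cn\le1$ there, so
$u(t)\le2t$. Together with Step 1, this also shows that $u(s)\ge u(t)/3$ whenever
$s\in[0,t]$ and $t-s\le u(t)/2$. For these $s$ we have $r(s)\les ny(t)^{q+1}$. For the
earlier $s$ we use the Cauchy--Schwarz inequality. Thus
\[
h(t)\les nt^{-3/2}+ny(t)^{q+1}+\norm r_{L^2}\,u(t)^{-1}\les n^{1/2}y(t)^{q+1},
\]
where we used $t^{-1}\les u^{-1}=y^{2q}\le y^{q+1}$. This improves the hypothesis, which
therefore holds for all $t\ge t_0$. Hence $u(t)\le2(t_0+t)$ for all $t\ge0$. \myendproof

\section{Transition regime}

We now show that the ground state component is never lost.

\begin{proposition}\label{prop:tr}
Assume \eqref{thr2} with $C_0$ large, and let $\alpha=|z_0(0)|$. Then
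$\alpha\ge|x_0|/2$, and
\[
|z_0(t)|\ge\alpha/2\quad(t\ge0),\qquad\norm r_{L^2}^2\les n^2\log\tfrac1n .
\]
In Case C we also have $\int_0^\infty|z'|^4\les\log\frac1n$.
\end{proposition}

\myproof The first claim follows from $|z(0)-x|\les n^3$. Suppose $|z_0|\ge\alpha/2$ on
$[0,T]$, and let $\norm\cdot$ be the norm of $L^2(0,T)$. Put
\[
a=r_0/|z_0|\les n^2,\qquad n_1=\norm{\Pc\psi_b}_{L^2}.
\]
In Case G, $\norm r\les n$ by Lemma \ref{lem:conv}. In Case C, $r\les na$ by
\eqref{caseC}. In both cases, by \eqref{wE},
\begin{equation}\label{rha}
\norm r^2+\norm h^2\les n^2(1+\norm a^2).
\end{equation}
By \eqref{hg} and Lemma \ref{lem:lin} (1),
\begin{equation}\label{g1}
g\le Cn(1+t)^{-3/2}+g_1,\qquad\norm{g_1}\les n_1+n^2(\norm r+\norm h).
\end{equation}

Since $r_0r\les|z_0|n^5$ and $|z_0|\ge n^3$, we have $\wt J_0=\frac12|z_0|^2(1+O(n^2))$.
Divide \eqref{nf} with $c=\delta_0$ by $\wt J_0$. By Lemma \ref{lem:comb} (1) and
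$|Z_c|=|z_0|$,
\[
\frac d{dt}\log\wt J_0\ge\gamma a^2-C\,\frac{a\,g}\alpha
-C\Bigl(\frac n\alpha+\frac{n^4}{\alpha^2}\Bigr)(r^2+h^2).
\]
By \eqref{g1},
\[
C\,\frac{a\,g}\alpha\le C\,\frac{n^3}\alpha(1+t)^{-3/2}+\frac\gamma2a^2
+C\,\frac{g_1^2}{\alpha^2}.
\]
We integrate, using \eqref{rha}, \eqref{g1} and $n^3+n_1\le2\alpha/C_0$. For large $C_0$,
\[
\log\frac{\wt J_0(T)}{\wt J_0(0)}\ge\frac\gamma2\norm a^2-\frac C{C_0}(1+\norm a^2)
\ge\frac\gamma4\norm a^2-\frac1{10}.
\]
Hence $|z_0(T)|\ge\frac34\alpha$, and by continuity the hypothesis holds for every $T$.
The left side is at most $C\log\frac1n$, which bounds $\norm a^2$. The remaining claims
follow from \eqref{rha} and \eqref{caseC}. \myendproof

\noindent\textsc{Proof of Theorem \ref{th:1}:} Assume \eqref{thr2}. By Proposition
\ref{prop:tr} and Lemma \ref{lem:conv}, $r,h\to0$ and $|z_0|\to\rho>0$. Lemma
\ref{lem:comb} (2) gives $z'\to0$. So $\psi$ converges to $Q_{0,\rho}$, and $\rho\les n$.

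Now assume \eqref{thr}, which is the case $\psi_b=0$. Then $|z_0|\ge n^3$ for all $t$. In
Case G, Proposition \ref{prop:up} applies with $T_0=0$.

In Case C we need a bound for $T_0$. By Proposition \ref{prop:tr}, \eqref{restart} and
Young's inequality $L^{4/3}*L^2\subset L^4$,
\[
\int_0^\infty\bigl(|z'(T)|+\norm{f_T}_{L^2}\bigr)^4\,dT\les\log\tfrac1n .
\]
So there is $T_0\le n^{-13}$ with $|z'(T_0)|+\norm{f_{T_0}}_{L^2}\le n^{16/5}$. As long as
$|z'|\le|z_0|$ after $T_0$, \eqref{mono2} for $F$ gives $|z'|\les n^{16/5}\ll|z_0|$. By
continuity, $|z'|\le|z_0|$ for all $t\ge T_0$, and Proposition \ref{prop:up} applies. This
proves \eqref{upper}.

To bound $\rho$ from below, take $c=e$ in \eqref{nf}. We have $-\wt J_e\sim|z|^2$ and
$e\cdot m=\om_m>0$. Using $r\les n^3$ and \eqref{g1} with $n_1=0$, we get
\[
-\wt J_e(\infty)\ge-\wt J_e(0)-C\int_0^\infty\bigl(rg+n^2(r^2+h^2)\bigr)
\ge\gamma|z(0)|^2-Cn^4\log\tfrac1n .
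\]
Hence $\rho^2\ge C^{-1}|x|^2-Cn^3$.

Finally, $z$ is a Lipschitz function on a ball of $L^2\loc$, and $z'$ vanishes at
$e^{i\theta}Q_{0,\rho}$. So $\norm{\psi(t)-e^{i\theta}Q_{0,\rho}}_{L^2\loc}\ge\gamma|z'(t)|$
for all $\theta$, and \eqref{lower} follows from Proposition \ref{prop:low}. \myendproof

\section{Exceptional solutions}

In this section we work in Case G with $n=n_0$, and we prove Theorem \ref{th:2}. The first
lemma allows us to compare solutions at a late time.

\begin{lemma}\label{lem:pull}
Let $\cA\subset\cB$ and $T\ge0$. Suppose that each point of $\cA$ has a neighborhood, and a
real plane $\Pi_0\subset H^1$, such that
\begin{equation}\label{cone}
\norm{u}_{H^1}\le C\dist\nolimits_{H^1}(u,\Pi_0),\qquad u=\wt\psi(T)-\psi(T),
\end{equation}
for any two solutions with data in $\cA$ and in this neighborhood. Then $\cA$ is a
countable union of thin sets.
\end{lemma}

\myproof The time-$T$ map is $C^1$ on $\cB$, since local solutions are obtained by
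contraction and the nonlinearity is a polynomial \cite{Caz}. Its derivative $\Lambda$ at
the given point is invertible, since the equation can be solved backward. On a small
neighborhood, $u=\Lambda(\wt\psi_0-\psi_0)+o(1)\norm{\wt\psi_0-\psi_0}_{H^1}$.

An inequality of the form \eqref{cone} survives a small relative change of $u$ and a small
change of the plane. Choose a plane $\Pi\subset Y$ close to $\Lambda^{-1}\Pi_0$. Then
\eqref{thin} holds near the given point. Countably many such neighborhoods cover $\cA$,
because $H^1$ is separable. \myendproof

\subsection{Solutions converging to zero}

\begin{proposition}\label{prop:vac}
The data in $\cB\cap Y$ whose solution converges to zero form a countable union of thin
sets.
\end{proposition}

\myproof Let $M=-\wt J_e\sim|z|^2$. By \eqref{mono}, $\dot M\ge\gamma r^2-C\cE$, and by
hypothesis $M\to0$. For the weight \eqref{weight} with $L<\infty$, an integration by parts
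gives $\int_0^\infty w\dot M\le0$. By \eqref{wE},
\[
\norm r_w^2\les\norm f_w^2+n^2\norm r_w^2 .
\]
Here $\norm r_w$ is finite by Lemma \ref{lem:conv}, and $\norm f_w$ is bounded uniformly in
$L$ because $\psi_0\in Y$. Letting $L\to\infty$, we get $\int(1+t)^{3/2}\cE<\infty$. Hence
$M(t)\les\int_t^\infty\cE=O(t^{-3/2})$. It follows that $\norm{\psi(t)}_X\les|z|+h$ is square
integrable.

Fix a small $\ep>0$. It suffices to treat, for each integer $T$, those solutions which also
satisfy $\int_T^\infty\norm\psi_X^2\le\ep$. Let $u$ be the difference of two of them, and let
$S=\sup_{t\ge T}\norm{u(t)}_X$. Since $\Pd u\to0$, we can integrate the equation for $\Pd u$
from infinity. Lemma \ref{lem:lin} (2) gives $\norm{\Pd u(t)}_{H^1}\les\ep S$ for $t\ge T$.
Duhamel's formula for $\Pc u$, started at $T$, then gives
\[
S\les\norm{\Pc u(T)}_{H^1}+(\ep+n^2)S .
\]
Hence $\norm{u(T)}_{H^1}\les\norm{\Pc u(T)}_{H^1}$. This implies \eqref{cone} with
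$\Pi_0=\C\phi_0$. \myendproof

\subsection{Solutions converging to excited states}

Fix $k$ with $e_0<2e_k$. Let $Q=Q_{k,\rho}$, with frequency $E$, and let $W=\la Q^2$. The
linearized operator is
\[
\cL u=-i\bigl\{(H_0-E+2W)u+W\bar u\bigr\},
\]
acting on the real Hilbert space $L^2$. It satisfies $\cL(iQ)=0$. Its instability was found
in \cite{TY3}; see also \cite{NPT}. We include a short proof under our assumptions.

\begin{lemma}\label{lem:unst}
For small $\rho>0$ there are $1<s_1<s_2$, a finite rank projection $P$ commuting with
$e^{t\cL}$, and an equivalent norm $\norm u_*=\max(\norm{Pu}_*,\norm{(1-P)u}_*)$ on $L^2$,
such that
\[
\norm{e^\cL Pu}_*\ge s_2\norm{Pu}_*,\qquad\norm{e^\cL(1-P)u}_*\le s_1\norm{(1-P)u}_* .
\]
The range of $P$ lies in $H^2$ and contains a plane $\Pi_1$, and $P(iQ)=0$.
\end{lemma}

\myproof We look for solutions $y_+e^{-i\mu t}+\bar y_-e^{i\bar\mu t}$ of $\dot u=\cL u$ with
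$(\phi_0,y_+)=1$. The equations are
\begin{gather*}
y_+=\phi_0-R_1W(2y_++y_-),\qquad y_-=-R_2W(2y_-+y_+),\\
\mu=e_0-E+(\phi_0,W(2y_++y_-)).
\end{gather*}
Here $R_1$ is $(H_0-E-\mu)^{-1}$ composed with the projection onto $\phi_0^\perp$, and
$R_2=(H_0-E+\mu)^{-1}$.

Let $\mu$ range over the half disc $|\mu-(e_0-e_k)|\le C'\rho^2$, $\Im\mu\ge0$. Then $R_1$ is
analytic in $\mu$. The point $E-\mu$ lies in the closed lower half plane, near
$2e_k-e_0>0$. Since $\kappa\in L^1$, the operator $R_2:X'\to X$ extends continuously to
$\Im\mu=0$. As $W:X\to X'$ has norm $O(\rho^2)$, the first two equations are solved by a
Neumann series. The third becomes $\mu=\Psi(\mu)$, where $\Psi$ is continuous and
\[
\Psi(\mu)=e_0-E+2(\phi_0,W\phi_0)-4(W\phi_0,R_1W\phi_0)-(W\phi_0,R_2W\phi_0)+O(\rho^6).
\]
The index $m=2\delta_k-\delta_0$ belongs to $\cM$, and $W\phi_0=\rho^2G_m+O(\rho^4)$. The term
with $R_1$ has imaginary part $O(\rho^4\Im\mu)$. Hence
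\[
\Im\Psi(\mu)=\rho^4(\gamma_m+o(1))>0,\qquad|\Psi(\mu)-(e_0-e_k)|\le C\rho^2,
\]
with $C$ independent of $C'$. Taking $C'=C$, Brouwer's theorem gives a fixed point with
$\Im\mu>0$. Then $y_\pm\in H^2$. The plane $\Pi_1=\{\zeta y_++\bar\zeta\bar y_-:\zeta\in\C\}$ is
invariant, and the eigenvalues of $e^\cL$ on it have modulus $e^{\Im\mu}>1$.

The operator $\cL-i(\Delta+E)$ is a real-linear multiplication operator whose coefficients
are bounded and vanish at infinity. By local smoothing \cite{CS}, the map
$u\mapsto e^{it\Delta}u$ is compact from $L^2$ to $L^2([0,1]\times B)$ for every ball $B$.
Duhamel's formula shows that $e^\cL-e^{i(\Delta+E)}$ is compact. So the spectrum of $e^\cL$
outside the unit disc consists of isolated eigenvalues of finite multiplicity.

Choose $1<s_1<s_2<e^{\Im\mu}$ with no spectrum in $s_1\le|s|\le s_2$. Let $P$ be the spectral
projection for $|s|>s_2$. The spectral radius formula provides the norm. The range of $P$ is
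finite dimensional and invariant under the group, so it lies in the domain $H^2$ of $\cL$.
\myendproof

The next proof is the invariant cone argument, as in \cite{BJ}. It uses no decay of the
radiation.

\begin{proposition}\label{prop:exc}
If $e_0<2e_k$, the data in $\cB$ whose solution converges to some $Q_{k,\rho}$, $\rho>0$, lie
in a countable union of thin sets.
\end{proposition}

\myproof Fix $Q=Q_{k,\rho}$. Constants may now depend on $\rho$. Choose $\ep_1$ small, and then
$\ep_2\ll\ep_1$. Let $\cA_T$ be the set of data in $\cB$ with
\[
\inf_\theta\norm{\psi(t)-e^{i\theta}Q}_{L^4}\le\ep_2\qquad\text{for all }t\ge T .
\]
Each solution converging to $Q_{k,\rho'}$, with $\rho'$ in a neighborhood of $\rho$, has its data
in $\cA_T$ for some integer $T$. Countably many such neighborhoods cover the range of $\rho$. So
it suffices to verify \eqref{cone} for $\cA_T$.

Let $\psi,\wt\psi$ have data in $\cA_T$, and let $\theta(t)=\arg(\phi_k,\psi(t))$. For $t\ge T$
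we have $\norm{e^{-i\theta}\psi-Q}_{L^4}\le C\ep_2$. The equation for $(\phi_k,\psi)$ then gives
$|\dot\theta+E|\le C\ep_2$. The function $u=e^{-i\theta}(\wt\psi-\psi)$ satisfies
\[
\dot u=\cL u-i(\dot\theta+E)u+B,\qquad
\norm B_{L^{4/3}}\le C(\ep_2+\norm u_{L^4})\norm u_{L^4}.
\]
We use Strichartz estimates on $[t,t+1]$ with the pair $L^{8/3}_tL^4_x$ \cite{Caz}. As
$\norm u_{L^4}$ is bounded, they first give $\norm u_{L^\infty L^2\cap L^{8/3}L^4}\le C\norm{u(t)}_*$.
If $\norm{u(t)}_*\le\ep_1$, interpolation with $H^1$ gives $\norm u_{L^4}\le C\ep_1^{1/4}$ on this
interval. A second application yields
\begin{equation}\label{step}
\norm{u(t+1)-e^\cL u(t)}_*\le C\ep_1^{1/4}\norm{u(t)}_* .
\end{equation}

Take the two data so close that $\norm{u(T)}_*\le\ep_1$. Suppose that
$\norm{Pu(T)}_*>\norm{(1-P)u(T)}_*$. By \eqref{step} and Lemma \ref{lem:unst}, this inequality
persists at the times $T+j$, and $\norm{Pu}_*$ grows geometrically, until $\norm u_*$ first
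exceeds $\ep_1$. At that time
\[
\ep_1<\norm{Pu}_*=\norm u_*\le C\ep_1 .
\]
Both solutions are still near the orbit of $Q$. Hence
\[
u=(e^{i\beta}-1)Q+u_1,\qquad|\beta|\le\pi,\qquad\norm{u_1}_{L^4}\le C\ep_2,\qquad
\norm{u_1}_{L^2}\le C .
\]
Pairing with $\phi_k$ gives $|\beta|\le C\ep_1$. Since $P(iQ)=0$, the first term contributes
$O(\ep_1^2)$ to $Pu$. Since $P$ has finite rank and $L^{4/3}\cap L^2$ is dense in $L^2$, we have
$\norm{Pu_1}_*\to0$ as $\ep_2\to0$, uniformly in $u_1$. This contradicts $\norm{Pu}_*>\ep_1$.

Hence $\norm{Pu(T)}_*\le\norm{(1-P)u(T)}_*$. As $P$ maps $L^2$ boundedly into $H^1$,
\[
\norm{u(T)}_{H^1}\le C\norm{(1-P)u(T)}_{H^1}\le C\dist\nolimits_{H^1}(u(T),\Pi_1).
\]
On a small neighborhood of a given datum, $\theta(T)$ is close to a constant $\theta_*$. So
\eqref{cone} holds there with $\Pi_0=e^{i\theta_*}\Pi_1$. \myendproof

\noindent\textsc{Proof of Theorem \ref{th:2}:} (1) Fix $e_*\in(e_0,e_1)$ and put
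$c_j=e_j-e_*$. Then $c\cdot m=\om_m-e_*>0$ on $\cM$, so \eqref{mono2} holds. By Lemma
\ref{lem:conv}, a datum belongs to $\cU$ exactly when the limit of $\wt J_c$ is negative.

Let $\psi_0\in\cU$. The convolution of two $L^2$ functions tends to zero, so
$\norm{f_T}_{L^2}\to0$ by \eqref{restart}. Hence the right side of \eqref{mono2} is negative for
some $T$. For this fixed $T$ it depends continuously on $\psi_0\in H^1$, by Lemma \ref{lem:lin}
(1). Thus all nearby data belong to $\cU$. The rate follows from Proposition \ref{prop:up} with
$T_0$ large.

(2) This is Propositions \ref{prop:vac} and \ref{prop:exc}.

(3) If $e_0<2e_1$, then by Lemma \ref{lem:conv} part (2) covers all of
$(\cB\cap Y)\setminus\cU$. The $H^1$-closure of a thin set is thin, and it meets each translate
of its plane $\Pi\subset Y$ in at most one point. So its intersection with $Y$ is closed and
nowhere dense in $Y$. By Baire's theorem, $\cU\cap Y$ is dense in $\cB\cap Y$ for the norm of
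$Y$. Since $Y$ is dense in $H^1$, $\cU$ is dense in $\cB$. Both sets are open by part (1).
\myendproof

\begin{thebibliography}{XX}

\bibitem{BJ} P.W.~Bates and C.K.R.T.~Jones, Invariant manifolds for semilinear partial
differential equations, {\it Dynamics Reported} {\bf 2} (1989), 1--38.

\bibitem{BP} V.S.~Buslaev and G.S.~Perel'man, On the stability of solitary waves for
nonlinear Schr\"odinger equations, Amer. Math. Soc. Transl. Ser. 2, {\bf 164} (1995), 75--98.

\bibitem{Caz} T.~Cazenave, {\it Semilinear Schr\"odinger Equations}, Courant Lecture Notes
{\bf 10}, Amer. Math. Soc., 2003.

\bibitem{CS} P.~Constantin and J.-C.~Saut, Local smoothing properties of dispersive
equations, {\it J. Amer. Math. Soc.} {\bf 1} (1988), 413--439.

\bibitem{CM1} S.~Cuccagna and M.~Maeda, On small energy stabilization in the NLS with a
trapping potential, {\it Anal. PDE} {\bf 8} (2015), 1289--1349.

\bibitem{CM2} S.~Cuccagna and M.~Maeda, Coordinates at small energy and refined profiles for
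the nonlinear Schr\"odinger equation, {\it Ann. PDE} {\bf 7} (2021); arXiv:2004.01366.

\bibitem{CM3} S.~Cuccagna and M.~Maeda, A note on small data soliton selection for nonlinear
Schr\"odinger equations with potential, arXiv:2107.13878.

\bibitem{GS} Z.~Gang and I.M.~Sigal, Relaxation of solitons in nonlinear Schr\"odinger
equations with potential, {\it Adv. Math.} {\bf 216} (2007), 443--490.

\bibitem{JLSX} H.~Jia, B.~Liu, W.~Schlag and G.~Xu, Global center stable manifold for the
defocusing energy critical wave equation with potential, arXiv:1706.09284.

\bibitem{JSS} J.-L.~Journ\'e, A.~Soffer and C.D.~Sogge, Decay estimates for Schr\"odinger
operators, {\it Comm. Pure Appl. Math.} {\bf 44} (1991), 573--604.

\bibitem{LLY} Z.~Lei, J.~Liu and Z.~Yang, Energy transfer and radiation in Hamiltonian
nonlinear Klein--Gordon equations: general case, arXiv:2307.16191.

\bibitem{NPT} K.~Nakanishi, T.V.~Phan and T.-P.~Tsai, Small solutions of nonlinear
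Schr\"odinger equations near first excited states, {\it J. Funct. Anal.} {\bf 263} (2012),
703--781; arXiv:1008.3581.

\bibitem{SW2} A.~Soffer and M.I.~Weinstein, Resonances, radiation damping and instability in
Hamiltonian nonlinear wave equations, {\it Invent. Math.} {\bf 136} (1999), 9--74.

\bibitem{SW3} A.~Soffer and M.I.~Weinstein, Selection of the ground state for nonlinear
Schr\"odinger equations, {\it Rev. Math. Phys.} {\bf 16} (2004), 977--1071.

\bibitem{T} T.-P.~Tsai, Asymptotic dynamics of nonlinear Schr\"odinger equations with many
bound states, {\it J. Differential Equations} {\bf 192} (2003), 225--282;
arXiv:math-ph/0204056.

\bibitem{TY} T.-P.~Tsai and H.-T.~Yau, Asymptotic dynamics of nonlinear Schr\"odinger
equations: resonance dominated and dispersion dominated solutions, {\it Comm. Pure Appl.
Math.} {\bf 55} (2002), 153--216.

\bibitem{TY2} T.-P.~Tsai and H.-T.~Yau, Relaxation of excited states in nonlinear
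Schr\"odinger equations, {\it Int. Math. Res. Not.} (2002), 1629--1673.

\bibitem{TY3} T.-P.~Tsai and H.-T.~Yau, Stable directions for excited states of nonlinear
Schr\"odinger equations, {\it Comm. Partial Differential Equations} {\bf 27} (2002),
2363--2402.

\bibitem{TY4} T.-P.~Tsai and H.-T.~Yau, Classification of asymptotic profiles for nonlinear
Schr\"odinger equations with small initial data, {\it Adv. Theor. Math. Phys.} {\bf 6}
(2002), 107--139.

\bibitem{Y} K.~Yajima, The $W^{k,p}$-continuity of wave operators for Schr\"odinger
operators, {\it J. Math. Soc. Japan} {\bf 47} (1995), 551--581.

\end{thebibliography}
\end{document}
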